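\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}

\title[Counting dominated three-manifolds]{An exponential bound for the number of\\ dominated three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an orientable closed $3$--manifold made of $t$ tetrahedra admits nonzero degree maps onto at most $C^t$ orientable closed $3$--manifolds having no prime summand of geometry $\mathbb S^3$, $\Nil$ or $\widetilde{\mathrm{SL}}_2$. The constant $C$ is universal, and the bound is optimal apart from the value of $C$. For maps of a given degree $d$, there are at most $(2d)^{Ct}$ targets of any kind.
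\end{abstract}

\maketitle

\section{Introduction}

Sources and targets of maps between $3$--manifolds will be connected, orientable and closed, and will be counted up to homeomorphism. For an integer $d\geq1$, one says that $M$ \emph{$d$--dominates} $N$ if some map $M\to N$ has degree $\pm d$, and that $M$ \emph{dominates} $N$ if this happens for some $d$. Let $t(M)$ be the least number of tetrahedra from which $M$ can be assembled by pairing faces. We call a prime $3$--manifold \emph{exceptional} if its geometry is $\mathbb S^3$, $\Nil$ or $\widetilde{\mathrm{SL}}_2$.

Our main result is the following.

\begin{theorem}\label{main}
There is a universal constant $C$ such that every $3$--manifold $M$ dominates at most $C^{t(M)}$ manifolds without exceptional prime summands.
\end{theorem}

The exceptional manifolds must be left out, since each of them dominates infinitely many others. The order of growth cannot be lowered:

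\begin{theorem}\label{sharp}
There is a constant $c>1$ such that, for all large $t$, some $M$ with $t(M)\leq t$ $1$--dominates at least $c^t$ irreducible non-geometric manifolds.
\end{theorem}

Boileau, Rubinstein and Wang \cite{BRW} asked whether the number of irreducible targets in Theorem \ref{main} is finite. Liu \cite[Theorem 1.1]{Liu} proved that it is, by settling the non-geometric case. His proof builds on the finiteness of the possible JSJ pieces \cite{BRW}. Geometric targets had been studied in \cite{So,WZ,BBW,BRW}. To our knowledge, these results have not been accompanied by a bound for the number of targets in terms of $t(M)$.

When the degree is prescribed, no target has to be excluded.

\begin{corollary}\label{degree}
There is a universal constant $C$ such that, for every $d\geq1$, every $3$--manifold $M$ $d$--dominates at most $(2d)^{Ct(M)}$ manifolds.
\end{corollary}

Finiteness here is Liu's answer to a question of Rong \cite[Corollary 1.3]{Liu}; see \cite{HWZ,WZ} for earlier cases. For $d=1$ the bound is optimal up to the constant, by Theorem \ref{sharp}. The corollary also shows that the counting function $\tau_M(d)$ of \cite[Question 7.2]{Liu} grows at most polynomially.

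There are two obstacles to an exponential count. First, the number of manifolds with $t(N)\leq t$ is superexponential, as one sees by gluing Seifert pieces along trivalent graphs. So it would not suffice to bound the size of the targets. Second, the estimates of \cite{Liu} bound each gluing parameter exponentially in $t$, but there can be on the order of $t$ parameters. We need an exponential bound for their product.

To see how the first obstacle is overcome, suppose that $N$ is hyperbolic without short geodesics. Let $\Gamma$ be the dual graph of a triangulation of $N$ with bounded geometry. The straightened $2$--skeleton of $M$ has area $O(t)$, so a randomly placed copy of $\Gamma$ crosses it $O(t)$ times. The preimage of $\Gamma$ is then a graph $Y$ which, given $M$, can be described with $O(t)$ bits. It maps to $\Gamma$ like a covering whose sheets have signs and may cancel. We prove that a graph has only exponentially many quotients of this kind. Seifert pieces contribute vertices of unbounded valence, and they are the main difficulty in that proof.

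Several ingredients are borrowed. Area estimates for straightened triangles were used in \cite{Co,Wh,AL,Liu}. Lemma \ref{short} is a localized form of \cite[Lemma 3.4]{AL} and \cite[Lemmas 5.8 and 5.10]{Liu}. Our use of acylindricity follows Delzant \cite{De}, and the random positioning is in the spirit of Federer and Fleming \cite{FF}. The count of quotients uses Stallings folds \cite{St} and the heavy and light edges of Sleator and Tarjan \cite{ST}.

Section \ref{S-background} contains background and the main technical statement. In Section \ref{S-quotients} we count quotients of a graph. In Section \ref{S-position} we put a map into good position. We count the graphs underlying the targets in Section \ref{S-graph}, and the gluings in Section \ref{S-gluings}. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{S-proofs}, and Corollary \ref{degree} in Section \ref{S-degree}. Section \ref{S-conclusion} lists two questions.

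\section{Background}\label{S-background}

In this section we fix notation and recall the geometry that we need. The constants $C,c>0$, and those implicit in $O(\cdot)$, are universal and may change from line to line. An object is \emph{described by $O(t)$ bits} if, once the source is fixed, it ranges over at most $C^t$ possibilities. An integer $n$ in a list costs $O(\log(2+|n|))$ bits.

\subsection{Complexes as sources}
A \emph{complex of size $t$} is a simplicial complex $X$ which is the union of $t$ tetrahedra. A space made from $t$ tetrahedra by affine identifications of faces becomes a complex of size $O(t)$ after two barycentric subdivisions. We say that $X$ \emph{dominates} $N$ if some map $f\colon X\to N$ is nonzero on $H_3(\,\cdot\,;\QQ)$. We then fix a rational simplicial cycle $z$ with $f_*[z]=[N]$. For cohomology classes $a$ with rational, possibly twisted, coefficients,
\begin{equation}\label{cap}
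f_*(z\frown f^*a)=[N]\frown a.
\end{equation}
In particular $b_1(N)\leq b_1(X)\leq 6t$.

A \emph{family} is either a single aspherical $3$--manifold which is not Seifert fibered, or the set of all aspherical Seifert manifolds with a given base orbifold and given invariants $(a_i,\,b_i\bmod a_i)$ of the singular fibers. In the second case the Euler numbers of the members form a coset of $\ZZ$, and they determine the members. So a family has at most one member which is not exceptional.

\begin{proposition}\label{core}
The aspherical $3$--manifolds dominated by a complex of size $t$ lie in a union of at most $C^t$ families.
\end{proposition}

Only finitely many families have a Euclidean base, and $\Sol$ manifolds are treated in Section \ref{S-proofs}. Until then, $N$ is aspherical and has none of the geometries $\mathbb E^3$, $\Nil$, $\Sol$.

\subsection{The geometric decomposition}
By geometrization, a minimal collection of tori and Klein bottles, possibly empty, cuts $N$ into \emph{pieces}. Each piece is hyperbolic, or Seifert fibered over a hyperbolic orbifold. The torsion-free group $G=\pi_1N$ acts on the universal cover $\tilde N$. The lifts of the cutting surfaces are planes, called \emph{walls}. They separate $\tilde N$ into \emph{chambers}, which are the vertices of a tree.

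A chamber $J$ has an equivariant projection $p_J\colon J\to\HH_J$. For a hyperbolic piece this is a homeomorphism onto $\HH^3$. For a Seifert piece it is the projection along the fibers onto $\HH^2$. The walls of $J$ correspond to the cusps of $\HH_J$.

An element preserving two walls of $J$ is trivial if $J$ is hyperbolic, and is a power of the fiber otherwise. Fibers on the two sides of a wall are not parallel. Hence \emph{only the identity preserves each of three consecutive walls.}

\subsection{Cores and thick parts}
Fix a Margulis constant $\mu$ for $\HH^2$ and $\HH^3$. The \emph{cores} of a hyperbolic piece are the cusps of its $\mu$--thin part and the tubes of radius at least $10$. The \emph{cores} of a base orbifold are the neighborhoods of the cusps, and of the cone points of order at least $3$, on which the primitive parabolic or the smallest rotation has displacement at most $\mu$. We use the same word for their preimages in the Seifert piece.

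The cores lift to disjoint convex subsets of $\HH_J$, and a unit ball meets $O(1)$ of these. The \emph{collar} of a core consists of its points of depth at most $3$. In a base orbifold, each collar has area at least $c$.

Let $Q$ be the union of the hyperbolic pieces, with the points of depth greater than $3$ in the cores removed. Its curvature, injectivity radius, boundary curvature and collar width are universally controlled. A Riemannian manifold with boundary satisfying such bounds has a triangulation whose simplices are uniformly bilipschitz to a small regular Euclidean simplex \cite{Bo}. (For thick parts this idea goes back to J{\o}rgensen and Thurston; see also \cite{Br}.) Fix such a triangulation of $Q$, with simplices of diameter at most $1$.

Each component $T$ of $\partial Q$ is a flat torus of systole at least $c$. Fix a reduced basis of its lattice. Both basis vectors have length $O(\Area T)$, and the parallel lifts of either closed geodesic are spaced at least $c$ apart.

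\begin{lemma}\label{triangle}
Let $\mathcal B$ be a collection of measurable subsets of $\HH^2$ or $\HH^3$ such that each unit ball meets $O(1)$ of them. Let $\tau$ be a geodesic triangle, possibly with ideal vertices. Then $\sum_{B\in\mathcal B}\Area(\tau\cap B)^{1/2}=O(1)$. If the sets are convex, then $O(1)$ of them meet all three sides of $\tau$.
\end{lemma}

\begin{proof}
Enclose $\tau$ in an ideal triangle with center $o$. The points of $\tau$ at distance between $j$ and $j+1$ from $o$ are covered by $O(1)$ unit balls. Those at distance at least $j$ have area $O(e^{-j})$. Grouping the sets $B$ by the distance from $o$ to $\tau\cap B$, we bound the sum by $O(\sum_je^{-j/2})$.

The sides of $\tau$ stay within bounded distance of a tripod. Among three points, one on each side, there are two whose connecting segment passes near the center of the tripod. This gives the second assertion.
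\end{proof}

\section{Quotients of a graph}\label{S-quotients}

In this section we prove the combinatorial statement behind the count. Graphs are finite, and may have multiple edges but no loops.

\begin{definition}
Let $\Gamma$ be a connected graph with at least one edge. A map $\pi\colon Y\to\Gamma$, taking vertices to vertices and edges to edges, is \emph{balanced} for rational weights $w$ on the vertices and edges of $Y$ if the following holds. For each vertex $y$ and each edge $\varepsilon$ at $\pi(y)$, the edges at $y$ lying over $\varepsilon$ have total weight $w(y)$. All fibers then have the same total weight, called the \emph{degree}.
\end{definition}

\begin{proposition}\label{quotients}
Let $Y$ be a graph with $n$ vertices and edges in total. Up to isomorphism, at most $C^n$ graphs $\Gamma$ receive a balanced map of nonzero degree from $Y$.
\end{proposition}

The weights may depend on $\Gamma$, and may be zero or negative. A map as in the proposition is onto, so $\Gamma$ has at most $n$ vertices and edges. In the rest of this section we fix $(\Gamma,\pi,w)$ and describe $\Gamma$, given $Y$, with $O(n)$ bits.

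\subsection{Reduction to a forest}
Choose a depth-first spanning tree of $\Gamma$, drawn with its root at the top. Every other edge joins a vertex to one of its ancestors. Detach each such edge from its upper end and let it end in a new leaf. This gives a rooted tree $\TT$. We call the new leaves \emph{tips}. The \emph{anchor} of a tip is the vertex from which it was detached. Since the anchor is an ancestor of the tip, $\Gamma$ is determined by $\TT$, its tips, and the depths of their anchors.

Write $\TT_v$ for the set of descendants of $v$, including $v$. Among the children of each vertex, choose one with $|\TT_v|$ maximal and call it \emph{heavy}. The others are \emph{light}. These words also apply to vertices lying over them.

Detach in the same way the edges of $Y$ over the detached edges, and give each new tip the weight of its edge. Identify all vertices over the root. Repeatedly identify the upper ends of any two edges with a common lower end, and merge parallel edges. Weights are added under all these identifications. Each vertex now has at most one parent. Finally, cut each vertex of weight zero from its parent.

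The result is a rooted forest $F$ over $\TT$, with tips, anchors and heavy vertices marked. It is determined by $Y$ and $O(1)$ bits for each vertex and edge. The tree containing the vertex over the root is the \emph{main tree}, and the others are \emph{floating}. Balancedness gives the following properties.
\begin{enumerate}
\item[(F1)] If $v\in\TT_{\pi(y)}$, the descendants of $y$ over $v$ have total weight $w(y)$.
\item[(F2)] Vertices with a parent, and the root of the main tree, have nonzero weight. Roots of floating trees have weight zero.
\item[(F3)] Let $\ell$ be a tip of $\TT$ and $\Phi$ a floating tree. The tips over $\ell$ lying in $\Phi$ have total weight zero. So do the tips over $\ell$ anchored in $\Phi$.
\end{enumerate}
For the last assertion, note that the tips over $\ell$ anchored at a vertex $y$, lying over the anchor of $\ell$, have total weight $w(y)$. Then apply (F1) to the root of $\Phi$.

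Let $N_v$ be the number of vertices over $v$ which have a parent. Each has at least $|\TT_v|$ descendants, by (F1) and (F2). For fixed $j$, the sets $\TT_v$ with $v$ light and $2^j\leq|\TT_v|<2^{j+1}$ are disjoint. The corresponding numbers $N_v$ therefore add up to $O(n/2^j)$, and
\begin{equation}\label{budget}
\sum_{v\text{ light}}N_v\log(2|\TT_v|)=O(n).
\end{equation}

\subsection{Messages}
A tip of $F$ is \emph{adjacent} to a tree if it lies in that tree or is anchored in it. Fix a numbering of each set $\TT_v$. A \emph{message} consists of the following items.
\begin{itemize}
\item For each floating tree $\Phi$, a possibly empty set $S_\Phi$ of tips adjacent to $\Phi$, all lying over one tip of $\TT$.
\item \emph{Bridges} $(y,\Phi,i,j)$. Here $y$ is a tip adjacent to $\Phi$, the set $S_\Phi$ is nonempty, and the $i$th ancestor of $\pi(y)$ is the $j$th ancestor of $\pi(S_\Phi)$.
\item \emph{Tags} $(y,i,k)$. Here $y$ is a tip, and $k$ is the number of $\pi(y)$ in $\TT_v$, where $v$ is the $i$th ancestor of $\pi(y)$.
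\end{itemize}
A message defines a smallest equivalence relation $\sim$ on the vertices of $F$ obeying these rules:
\begin{enumerate}
\item[(E1)] Parents of equivalent vertices are equivalent. So are heavy children of equivalent vertices, and anchors of equivalent tips.
\item[(E2)] The tips in each set $S_\Phi$ are equivalent.
\item[(E3)] For a bridge $(y,\Phi,i,j)$, the $i$th ancestor of the class of $y$ equals the $j$th ancestor of the class of $S_\Phi$, if both exist.
\item[(E4)] If $(y,i,k)$ and $(y',i,k)$ are tags, and the classes of $y$ and $y'$ have the same $i$th ancestor, then $y\sim y'$.
\end{enumerate}
Ancestors are taken in $F/{\sim}$, which is a forest by (E1). The relation can be computed from $F$ and the message alone. Equivalent vertices lie over the same vertex of $\TT$. The weight of a class is the sum of the weights of its members.

Call a tree of $F$, its vertices and their classes \emph{attached} if they lie in the same component of $F/{\sim}$ as the main tree. The remaining trees are \emph{free}. The depth in $\TT$ of an attached vertex can be read from $F/{\sim}$. A tip is \emph{good} if it and its anchor are both attached.

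Let $A$ be an attached class over $v$, and let $\ell\in\TT_v$ be a tip. Then
\begin{equation}\label{below}
\text{the tips over $\ell$ below $A$ have total weight $w(A)$.}
\end{equation}
Indeed, the descendants in $F$ of members of $A$ contribute $w(A)$. The other tips below $A$ come from entire floating trees rooted strictly below $v$, and these contribute zero.

For a tip $\ell$ of $\TT$, let $Z_\ell$ be the following graph. Its vertices are the tips of $F$ over $\ell$. Two are joined if they lie in the same free tree, or are anchored in the same free tree. Good tips are isolated in $Z_\ell$. By (F3), every component $Z$ satisfies
\begin{equation}\label{zigzag}
\sum_{y\in Z\text{ attached}}w(y)=\sum_{y\in Z}w(y)=\sum_{y\in Z\text{ with attached anchor}}w(y).
\end{equation}
Two attached classes over $v$ are \emph{linked} if some component of some $Z_\ell$ contains a tip below each. The equivalence relation generated by linking divides the attached classes over $v$ into \emph{clusters}.

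\subsection{Construction of a short message}
We begin with the empty message and enlarge it by two kinds of moves. Between moves, $S_\Phi$ is empty for every free tree $\Phi$.

\subsubsection*{First move}
Suppose that a component $Z$, other than a good tip, contains both an attached tip and a tip with attached anchor. For each free tree $\Phi$ adjacent to a tip of $Z$, let $S_\Phi$ consist of the tips of $Z$ adjacent to $\Phi$. All tips of $Z$ become equivalent, and so do their anchors. Hence all these trees become attached. There is at least one such tree.

\begin{lemma}\label{goodtip}
Suppose that no first move is possible. If $\mathcal C$ is a cluster over $v$ of nonzero total weight, then over each tip $\ell\in\TT_v$ there is a good tip below $\mathcal C$.
\end{lemma}

\begin{proof}
The tips over $\ell$ below $\mathcal C$ have nonzero total weight by \eqref{below}. They are the attached tips of a union of components of $Z_\ell$. For one of these components the sums in \eqref{zigzag} are nonzero. Since it allows no first move, it is a good tip.
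\end{proof}

\subsubsection*{Second move}
Suppose that no first move is possible, and that $\mathcal C$ is a cluster of nonzero weight over a light vertex $v$, with $|\mathcal C|\geq2$. We merge $\mathcal C$ into one class in $|\mathcal C|-1$ steps. During the move, the graphs $Z_\ell$ and the words \emph{free}, \emph{good} and \emph{below} refer to the state at its beginning.

We keep a set $\mathcal D\subset\mathcal C$ of classes already merged, initially a single class. We also keep a set $\mathcal U$ of free trees already used, initially empty. For $\Phi\in\mathcal U$, the set $S_\Phi$ will be equivalent to a tip below $\mathcal D$. While $\mathcal D\neq\mathcal C$, we perform the following step.

Choose a component $Z$ of some $Z_\ell$ which contains a tip below $\mathcal D$ and a tip $y$ below $\mathcal C\setminus\mathcal D$. Let $Z'$ be the component of $y$ when only free trees outside $\mathcal U$ are allowed to join tips. For each free tree $\Phi\notin\mathcal U$ adjacent to a tip of $Z'$, let $S_\Phi$ consist of the tips of $Z'$ adjacent to it. This makes the tips of $Z'$ equivalent.

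If $Z'$ contains a tip below $\mathcal D$, the class of $\mathcal C$ above $y$ is now merged with $\mathcal D$. Otherwise $Z'\neq Z$, so some $y'\in Z'$ is adjacent to some $\Phi\in\mathcal U$. We then add the bridge $(y',\Phi,i,j)$ whose ancestors lie over $v$, and this has the same effect. In either case, put the class above $y$ into $\mathcal D$ and the newly used trees into $\mathcal U$. To finish the step, choose a good tip over $\ell$ below $\mathcal C$, by Lemma \ref{goodtip}. Put tags, relative to the ancestor $v$, on this tip and on $y$.

After the last step all classes of $\mathcal C$ are merged. By (E4), each of the tips $y$ is then equivalent to a good tip, and so is the corresponding set $Z'$. Thus every tree in $\mathcal U$ has become attached, as required.

\begin{proof}[Proof of Proposition \ref{quotients}]
Each move reduces the number of classes or of free trees, so we can continue until no move is possible.

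We first bound the length of the message. The sets $S_\Phi$ cost two bits per tip, since a tip is adjacent to at most two trees. Each attached class over a light vertex $v$ contains a vertex with a parent. A second move at $v$ lowers the number of classes containing such a vertex by at least $|\mathcal C|-1$, and this number never increases. So at most $N_v$ steps are ever made at $v$. Each adds at most three items, whose integers are at most $|\TT_v|$. List the items tip by tip. By \eqref{budget}, the message has $O(n)$ bits.

Next we choose, from the root down, an attached class $s(v)$ over each $v\in\TT$. It will have nonzero weight and form a cluster by itself. At the root there is only one class. Suppose that $s(u)$ is chosen and $v$ is a child of $u$. The children of $s(u)$ over $v$ have total weight $w(s(u))\neq0$. They form a union of clusters, because linked classes have linked or equal parents. If $v$ is heavy, there is just one such child by (E1), and we choose it. If $v$ is light, one of these clusters has nonzero weight. It is a single class, since no second move is possible, and we choose it.

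Mark the classes $s(v)$, using $O(n)$ more bits. They form a copy of $\TT$ in $F/{\sim}$. For each tip $\ell$, the class $s(\ell)$ contains a good tip by Lemma \ref{goodtip}. Hence the depth of the anchor of $\ell$ can be read from $F/{\sim}$. This determines $\Gamma$.
\end{proof}

\section{Positioning the map}\label{S-position}

In this section we straighten a dominating map $f\colon X\to N$, and then choose points and curves in $N$ at random. Let $\tilde X\to X$ be the pull-back of $\tilde N\to N$, and let $\tilde f\colon\tilde X\to\tilde N$ be the lifted map.

\subsection{Straightening}
Move the vertices of $X$ to distinct generic points in the interiors of the pieces. For a vertex $x$ of $\tilde X$ and a chamber $J$, put $x_J=p_J\tilde f(x)$ if $\tilde f(x)\in J$. Otherwise, let $x_J$ be the cusp of the wall of $J$ that separates $\tilde f(x)$ from $J$. For a simplex $s$, let $s_J$ be the geodesic simplex spanned by the points $x_J$, for $x$ a vertex of $s$.

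The vertices of a triangle $\tau$ span a tripod in the tree of chambers. We call its median chamber the \emph{center} of $\tau$. In any other chamber $J$, the simplex $\tau_J$ is a geodesic or a point. Write $\tau^*=\tau_J$ for the center $J$. Over the triangles of $X$,
\begin{equation}\label{area}
\sum_\tau\Area(\tau^*)\leq4\pi t.
\end{equation}

Modulo $G$, only finitely many $s_J$ are not cusps. So we can choose horoballs at the cusps, deeper than any given constant, which meet the edges and triangles $s_J$ only in vertical spikes at their ideal vertices. Remove these horoballs to obtain \emph{truncated} chambers and pieces. The rest of $N$ consists of interval bundles over the cutting surfaces, which we call \emph{necks}. Lifted necks are contractible.

\begin{lemma}\label{straight}
After a homotopy, $f$ is piecewise smooth and has the following properties.
\begin{enumerate}
\item Let $s$ be an edge or a triangle. The part of $s$ sent into a truncated chamber $J$ is mapped by $p_J\tilde f$ onto the truncation of $s_J$, homeomorphically if $\dim s_J=\dim s$. An edge meets only the lifted necks that separate its ends.
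\item For each triangle $\tau$, the image $\tilde f(\tau)$ has dimension at most one in all but $O(1)$ truncated chambers and lifted necks, and also in their boundaries.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge from $x$ to $y$, let $(a_0,\dots,a_{n+1})$ list $\tilde f(x)$, the successive lifted necks separating the ends, and $\tilde f(y)$. Its \emph{window} at the chamber between $a_i$ and $a_{i+1}$ is $(a_{i-1},\dots,a_{i+2})$. Its window at the neck $a_i$ is $(a_{i-2},\dots,a_{i+2})$. Undefined terms are omitted.

A window contains a point of $\tilde N$ or three consecutive necks. As $G$ is torsion-free, no nontrivial element preserves a window, even with reversal. We can therefore choose the path of an edge in each chamber and neck equivariantly, as a function of the window there. In a chamber we take a lift of the truncated geodesic under $p_J$. In a neck we take any path joining the two endpoints so obtained.

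Cut a triangle $\tau$ into regions, one for each chamber and each neck on its tripod. Off the center, a region lies between two edges. If their windows agree, collapse the region onto their common path. This happens except at the center, and at the first chamber and first two necks of each leg. A collapsed neck region is adjacent only to collapsed chamber regions.

Map each remaining chamber region by a lift of the truncated $\tau_J$. Such a lift exists because the fibers of $p_J$ are contractible. Then fill the remaining neck regions in the interiors of the lifted necks. Do this for one triangle in each $G$--orbit. Since $N$ is aspherical, the resulting map extends over $X$ and is homotopic to $f$.
\end{proof}

For an oriented tetrahedron $\sigma$ of $\tilde X$, let $u_\sigma(p)$ be the local degree of $\tilde f|_\sigma$ at a point $p\notin\tilde f(\partial\sigma)$. This function has compact support. Its change along a generic arc is the intersection number of the arc with $\tilde f(\partial\sigma)$. It follows that in a truncated hyperbolic chamber $J$, the function $u_\sigma$ is the indicator function of $\sigma_J$ up to sign.

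\subsection{Random points and curves}
To each tetrahedron $\Delta$ of $Q$ assign a ball of small universal radius, at bounded distance from $\Delta$. For each component $T$ of $\partial Q$, select a tetrahedron $\Delta_T$ with a face on $T$, and place its ball inside the collar of $T$. Choose a point $p_\Delta$ uniformly in each ball, independently. For adjacent lifted tetrahedra, the geodesic segment between their points is called an \emph{arc}.

Each core receives \emph{test curves}. In a hyperbolic piece these are two closed geodesics on the flat torus through $p_{\Delta_T}$ parallel to $T$. They pass through $p_{\Delta_T}$ and represent the reduced basis. In a Seifert piece there is one test curve, the fiber over a uniformly random point of the collar. We take the truncation deep enough to contain all these objects. Almost surely they are in general position with respect to $f$.

\begin{lemma}\label{random}
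Let $S$ be a geodesic triangle in $\HH_J$.
\begin{enumerate}
\item A given arc meets $S$ with probability $O(\Area(S\cap B))$, where $B$ is a ball of bounded radius about one of its tetrahedra.
\item A given lift of $p_\Delta$ lies in $\sigma_J$ with probability $O(\Area(\partial\sigma_J\cap B))$, for a ball $B$ of the same kind.
\item In a lifted core $B$, the expected number of points where $S$ meets the lifted test curves (or their projections to $\HH^2$) is $O(\Area(S\cap B))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The geodesic through two independent uniform points, in balls of fixed radius at bounded distance, has bounded density in the space of geodesics. So (1) is Crofton's formula.

For (2), choose an independent uniform point $q$ in a nearby ball whose volume is twice the maximal volume of a tetrahedron. With probability at least $1/2$ it lies outside $\sigma_J$. If also $p_\Delta\in\sigma_J$, the segment from $p_\Delta$ to $q$ meets $\partial\sigma_J$. Now use Crofton's formula again.

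For (3) in a hyperbolic piece, the collar is foliated by the possible positions of a given test curve. The projection to the space of leaves is uniformly Lipschitz. The chosen leaf has bounded density there, since parallel lifts are spaced at least $c$ apart. The area formula gives the claim. In a Seifert piece the claim holds because the collar has area at least $c$.
\end{proof}

\section{The graph of a target}\label{S-graph}

In this section we count the ways in which the parts of $N$ can be arranged. Define a connected graph $\Gamma$ as follows. Its vertices are the tetrahedra of $Q$, the interior triangles of $Q$, the necks, and the Seifert pieces. An interior triangle is joined to its two tetrahedra. A neck has one edge for each of its boundary tori. That edge goes to the adjacent piece if the piece is Seifert fibered, and otherwise to the corresponding tetrahedron $\Delta_T$.

\begin{proposition}\label{graph}
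For fixed $X$, the graph $\Gamma$ has $O(t)$ vertices and edges, and its isomorphism type is described by $O(t)$ bits.
\end{proposition}

We may assume that $\Gamma$ has an edge. Give each edge $\varepsilon$ a \emph{marked point} $p_\varepsilon$. If $\varepsilon$ ends at a tetrahedron $\Delta$, take $p_\Delta$. Otherwise take a generic point of the torus between the neck and the truncated Seifert piece.

The lifts of the vertices of $\Gamma$ are called \emph{blocks}. They are the lifted tetrahedra, the arcs, the lifted necks and the Seifert chambers. Each lift of $p_\varepsilon$ belongs to two \emph{adjacent} blocks, one over each end of $\varepsilon$. For a block $b$ over an end of $\varepsilon$, define a $3$--cochain on $\tilde X$ by
$$\theta_{b,\varepsilon}(\sigma)=\sum_pu_\sigma(p),$$
where $p$ runs over the lifts of $p_\varepsilon$ belonging to $b$.

\begin{lemma}\label{local}
For some choice of the random points, the test curves meet $f(X^{(2)})$ in $O(t)$ points, counted with multiplicity. For the same choice, one can assign equivariantly a finite set of blocks $A(s)$ to each triangle and tetrahedron $s$ of $\tilde X$, so that the following hold.
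\begin{enumerate}
\item If $\tau\subset\sigma$, then $A(\tau)\subset A(\sigma)$. If $u_\sigma(p)\neq0$ for a lifted marked point $p$, the blocks to which $p$ belongs are in $A(\sigma)$.
\item For a block $b$ and edges $\varepsilon,\varepsilon'$ at its image in $\Gamma$, we have $\theta_{b,\varepsilon}-\theta_{b,\varepsilon'}=\delta\kappa$. Here $\kappa$ is a $2$--cochain, invariant under the stabilizer of $b$, and $\kappa(\tau)=0$ whenever $b\notin A(\tau)$.
\item $\sum_\sigma|A(\sigma)|^2=O(t)$, where $\sigma$ runs over the tetrahedra of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put in $A(\tau)$ the lifted necks and Seifert chambers in which $\tilde f(\tau)$ is two-dimensional. If the center of $\tau$ is hyperbolic, add the arcs meeting $\tau^*$. In that case also add the neck at each cusp for which one of the following holds:
\begin{itemize}
\item the cusp is a vertex of $\tau^*$, or its core contains a vertex of $\tau^*$;
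\item its core meets all three sides of $\tau^*$;
\item its lifted test curves meet $\tau^*$.
\end{itemize}
Let $A(\sigma)$ be the smallest set satisfying (1).

\emph{Size.} Suppose that $u_\sigma(p)\neq0$ at a marked point between a neck and a Seifert chamber. Both blocks are noncompact, and neither is disconnected by a one-dimensional set. Since $u_\sigma$ has compact support, both already belong to $A(\tau)$ for some faces $\tau$ of $\sigma$.

Thus, by Lemmas \ref{triangle} and \ref{straight}, $|A(\sigma)|$ is at most $O(1)$ plus a bounded multiple of a sum of indicator functions of events. The events are those of Lemma \ref{random}. Each has probability $O(\sum_\tau\Area(\tau^*\cap B))$, where $B$ is the associated ball or core and $\tau$ runs over the faces of $\sigma$ centered in its chamber. The $L^2$ norm of an indicator function is the square root of the probability. So Minkowski's inequality and Lemma \ref{triangle} show that $|A(\sigma)|^2$ has expectation $O(1)$.

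By Lemma \ref{random}(3) and \eqref{area}, the expected number of intersections with test curves is $O(t)$. Some choice therefore satisfies this bound and (3) together.

\emph{Proof of (2).} For a tetrahedron block all marked points coincide, and we take $\kappa=0$. A neck over a Klein bottle has only one edge, so there is nothing to prove for it.

For any other block, join the two marked points by a path. Let $\kappa(\tau)$ be the total intersection number of $\tilde f(\tau)$ with the lifts of this path associated with $b$. With a suitable sign, $\delta\kappa=\theta_{b,\varepsilon}-\theta_{b,\varepsilon'}$. For an arc we use the arc itself, and for a Seifert chamber a generic path in the truncated piece. In both cases $\kappa$ has the required support.

For a neck we use a generic path across the neck. On each hyperbolic side we extend it by the vertical segment to $p_{\Delta_T}$. The part in the neck contributes nothing to $\kappa(\tau)$ if $b\notin A(\tau)$. Let $\kappa_J$ be the contribution of a hyperbolic side $J$. It suffices to find an invariant $1$--cochain $\lambda$ such that $\kappa_J(\tau)=\delta\lambda(\tau)$ whenever $b\notin A(\tau)$. For then we subtract $\delta\lambda$ from $\kappa$, which leaves $\delta\kappa$ unchanged.

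The relevant lifts of $p_{\Delta_T}$ lie on a horosphere $E$ bounding a horoball $B$. The lifted test curves divide $E$ into parallelograms, whose vertices are exactly these points. Choose a generic base point in each parallelogram, invariantly under translations. For a loop in $B$, let $\omega$ be the sum of the winding numbers of its vertical projection about the vertices.

Suppose that $e$ is an oriented edge for which $e_J$ enters and then leaves $B$. Close up $e_J\cap B$ to a loop: join each end to the base point of its parallelogram, and join the two base points by a Euclidean segment. Let $\lambda(e)$ be the value of $\omega$ on this loop. For all other edges put $\lambda(e)=0$.

If $J$ is not the center of $\tau$, then $\kappa_J(\tau)=0$. Also $\delta\lambda(\tau)=0$, since two edges of $\tau$ have opposite projections and the third projects to a point.

Suppose that $J$ is the center and $b\notin A(\tau)$. Then $\tau^*\cap B$ is empty or compact and convex. Its boundary consists of at most two segments of sides, together with curves on $E$, each inside one parallelogram. With the appropriate sign convention for $\omega$, the number $\kappa_J(\tau)$ is the value of $\omega$ on this boundary. In $\delta\lambda(\tau)$, the segments between base points are constant or cancel each other. Loops inside a parallelogram contribute nothing. Hence $\kappa_J(\tau)=\delta\lambda(\tau)$.
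\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
We construct a graph $Y$ over $\Gamma$. Consider the $G$--orbits of pairs $(\sigma,b)$ with $b\in A(\sigma)$. Identify $(\sigma,b)$ with $(\sigma',b)$ if $\sigma$ and $\sigma'$ share a face $\tau$ with $b\in A(\tau)$. The resulting classes are the vertices of $Y$.

The edges of $Y$ are the orbits of triples $(\sigma,b,b')$ with $b,b'\in A(\sigma)$ adjacent. Such an edge lies over an edge $\varepsilon$ of $\Gamma$. Give it the weight $z(\sigma)\sum_pu_\sigma(p)$, where $p$ runs over the lifts of $p_\varepsilon$ belonging to both blocks.

Let $y$ be a vertex of $Y$. By Lemma \ref{local}(1), the edges at $y$ over $\varepsilon$ have total weight
$$\sum_{(\sigma,b)\in y}z(\sigma)\,\theta_{b,\varepsilon}(\sigma).$$
By Lemma \ref{local}(2), replacing $\varepsilon$ with $\varepsilon'$ changes this by a sum over pairs $(\tau,b)$ with $b\in A(\tau)$. For each pair that occurs, all tetrahedra containing $\tau$ occur in $y$. Its term is therefore $\kappa(\tau)$ times the coefficient of $\tau$ in $\partial z$, which is zero. So the total is independent of $\varepsilon$, and we call it $w(y)$. The map $Y\to\Gamma$ is thus balanced. Its degree is the local degree of $f_*z$ at $p_\varepsilon$, which is $1$.

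To describe $Y$, choose a lift of each simplex of $X$ and number the sets $A(s)$. For each tetrahedron $\sigma$, record $|A(\sigma)|$, the adjacency matrix of $A(\sigma)$, and the four injections $A(\tau)\to A(\sigma)$. This takes $O(1+|A(\sigma)|^2)$ bits. By Lemma \ref{local}(3), $Y$ has $O(t)$ vertices and edges and is described by $O(t)$ bits. Proposition \ref{quotients} completes the proof.
\end{proof}

\section{Counting gluings}\label{S-gluings}

In this section we bound the product of the remaining parameters of $N$. We keep the choice made in Lemma \ref{local}.

\subsection{Regions}
A \emph{region} is a compact manifold $R=\tilde R/H$ in the cover $\tilde N/H$, of one of the following kinds.
\begin{enumerate}
\item[(a)] $\tilde R$ is a lifted core around a short geodesic or a singular fiber, and $H$ is its stabilizer. Then $R$ is a solid torus.
\item[(b)] $\tilde R$ is a lifted neck together with the lifted cusp cores on its two sides, and $H\cong\ZZ^2$ is the subgroup of its stabilizer preserving the sides. Then $R$ is a thickened torus.
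\item[(c)] $\tilde R$ is a Seifert chamber having walls, together with all adjacent sets of kind (b), and $H$ is the centralizer of the fiber in its stabilizer. Then $R$ is homeomorphic to the piece if the base is orientable, and to its double cover with orientable base otherwise.
\end{enumerate}
We take one region from each $G$--orbit. In each case $\tilde R$ is contractible, so $R\to\tilde N/H$ is a homotopy equivalence. The \emph{test curves of $R$} are the lifts to $R$ of the test curves in the cores named in its definition.

Let $k_R$ be the number of intersections of these curves with the image of the $2$--skeleton of $\tilde X/H$. Let $m_R$ be the number of triangles of $\tilde X/H$ all of whose edges have images meeting $R$. Put $s_R=k_R+m_R$ and $\beta_R=6^{s_R}$.

\begin{lemma}\label{sum}
$\sum_Rs_R=O(t)$.
\end{lemma}

\begin{proof}
Each test curve is used $O(1)$ times, so $\sum k_R=O(t)$.

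Suppose that all edges of a triangle $\tau$ meet $\tilde R$. The chambers meeting $\tilde R$ form a subtree which meets all three sides of the tripod of $\tau$. It therefore contains the center $J$. Either $\tilde R$ is of kind (c) with Seifert chamber $J$, or $\tilde R$ meets $J$ in a single lifted core. In the latter case that core meets all three sides of $\tau^*$. By Lemma \ref{triangle}, there are $O(1)$ possibilities for $\tilde R$. Since $H$ has index at most two in the stabilizer of $\tilde R$, we get $\sum m_R=O(t)$.
\end{proof}

\begin{lemma}\label{short}
Consider the map sending $\alpha\in H_2(R,\partial R;\QQ)$ to its vector of intersection numbers $(\alpha\cdot\gamma)_\gamma$ with the test curves of $R$. Its image is spanned by the images of integral classes satisfying $\sum_\gamma|\alpha\cdot\gamma|\leq\beta_R$.
\end{lemma}

\begin{proof}
Finitely many simplices of $\tilde X/H$ meet $R$. Let $\mathcal K$ be the space of rational chains on the triangles meeting $R$ whose boundary vanishes on the edges meeting $R$. Such a chain defines a class in $H_2(R,\partial R;\QQ)$, which is integral if the chain is.

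This map is onto. Indeed, $z$ lifts to a locally finite cycle $z_H$ of $\tilde X/H$, which maps properly to the fundamental class of $\tilde N/H$. Any $a\in H^1(R;\QQ)$ extends to $\tilde N/H$. The locally finite $2$--cycle $z_H\frown f^*a$ restricts to an element of $\mathcal K$. By the projection formula, its class is dual to $a$.

The matrix defining $\mathcal K$ has a column for each triangle, with at most three nonzero entries, all $\pm1$. Call a column \emph{special} if it has three nonzero entries or its triangle meets a test curve. There are at most $s_R$ special columns, and the intersection numbers depend only on the special coordinates.

Take the quotient of the free abelian group on the rows by the other columns. The relations have the form $e=\pm e'$ or $e=0$. So the quotient is a direct sum of copies of $\ZZ$ and $\ZZ/2$, and each row maps to zero or to a generator of one summand. Project the special columns to the free part. We obtain an integer matrix with at most $s_R$ columns, each of $\ell^1$ norm at most $3$. Its kernel is the projection of $\mathcal K$ to the special coordinates.

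By Cramer's rule and Hadamard's inequality, this kernel is spanned by integer vectors with entries of absolute value at most $3^{s_R}$. Twice such a vector extends to an integral element of $\mathcal K$. Its class satisfies $\sum_\gamma|\alpha\cdot\gamma|\leq2k_R3^{s_R}\leq\beta_R$.
\end{proof}

Let $P$ be a Seifert piece with boundary. For each boundary torus $T$, let $\gamma_T$ be its fiber. Let $\gamma'_T$ be the first test curve on the other side which is not parallel to $\gamma_T$. At a Klein bottle, the other side is understood in the double cover. Let $e_P$ be the Euler number of the Seifert manifold obtained by filling $P$ along the slopes $\gamma'_T$.

\begin{lemma}\label{parameters}
The following bounds hold.
\begin{enumerate}
\item For a tube $R$, the meridian has intersection number at most $\beta_R$ in absolute value with each basis curve. For a singular fiber with region $R$, the order is at most $\beta_R$.
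\item For $R$ of kind \textup{(b)}, any two test curves, projected to the torus, satisfy $|\gamma\cdot\gamma'|\leq2\beta_R^2$.
\item For $R$ of kind \textup{(c)} with piece $P$, we have $|e_P|\leq\beta_R$.
\item The base orbifolds of the Seifert pieces have total area $O(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Lemma \ref{short} gives a nonzero multiple of the meridian disk with small intersection numbers. A regular fiber meets this disk as many times as the order of the singular fiber.

For (2), identify $H_2(R,\partial R)$ with the first homology of the torus. The test curves span it over $\QQ$. So Lemma \ref{short} gives two independent integral classes $\alpha_1,\alpha_2$ with small intersection numbers. Now use
$$|\alpha_1\cdot\alpha_2|\,|\gamma\cdot\gamma'|=|(\alpha_1\cdot\gamma)(\alpha_2\cdot\gamma')-(\alpha_1\cdot\gamma')(\alpha_2\cdot\gamma)|.$$

For (3), the region contains a horizontal surface. So one of the classes $\alpha$ given by Lemma \ref{short} has intersection number $k\neq0$ with the fiber. The Euler number of the filled region is $e_P$ or $2e_P$. Computed from the rational section $\alpha/k$, it equals
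$$\pm\frac1k\sum_T\frac{\alpha\cdot\gamma'_T}{\gamma_T\cdot\gamma'_T},$$
where $T$ runs over the boundary of the region. The denominators are nonzero integers, which gives the bound.

For (4), suppose that a small disk in a truncated base misses the projection of $f(X^{(2)})$. The surjectivity argument of Lemma \ref{short} applies to the solid torus over this disk. There $\mathcal K=0$, whereas the meridian disk is a nonzero class. This is a contradiction. So the triangles $\tau^*$ cover the truncated bases, which carry at least half of the total area. Now apply \eqref{area}.
\end{proof}

\subsection{Reconstruction of the target}

\begin{proof}[Proof of Proposition \ref{core}, except for $\Sol$ manifolds]
We list data which determine the family of $N$. Each item takes $O(t)$ bits.

First give $\Gamma$, by Proposition \ref{graph}. Give the kind of each vertex, the face pairings of the tetrahedra, and the boundary face selected on each $\Delta_T$. This determines the triangulated manifold $Q$, and tells which boundary tori lead to which necks. The other boundary tori are filled by tubes. Necks of valence one are those over Klein bottles.

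Suppose that a component $T$ of $\partial Q$ has $n_T$ triangles. Its two basis curves have length $O(n_T)$, so they are homotopic to edge loops of length $O(n_T)$. The triangulation has bounded valence, so these loops cost $O(n_T)$ bits.

For each Seifert piece, give the underlying surface of the base and the number of cone points. The genus and the number of cone points of a hyperbolic orbifold are bounded by a constant times its area. So Lemma \ref{parameters}(4) bounds the cost. In particular there are $O(t)$ regions, and by Lemma \ref{sum} we can give all the numbers $s_R$.

It now suffices to show that the remaining choices at each region $R$ number $O(\beta_R^{C})$. By Lemma \ref{parameters}(1), this holds for the meridian of a tube, and for the invariants $(a_i,\,b_i\bmod a_i)$ of a singular fiber. Fibers of order two involve no choice. If $N$ is Seifert fibered, its family is now determined. Otherwise each Seifert piece has boundary and is determined. Fix a model for it, with a basis consisting of a fiber and a section on each boundary torus.

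The gluing at a neck is a matrix in $\mathrm{GL}_2(\ZZ)$. At a Klein bottle, it is the matrix of the deck involution of the boundary torus. We count these matrices modulo Dehn twists along Seifert fibers, using Lemma \ref{parameters}(2).
\begin{itemize}
\item If no side is Seifert fibered, all entries are bounded by $2\beta_R^2$.
\item If exactly one side is, the coordinates of its fiber are so bounded. They determine the matrix up to twists and a sign.
\item If both sides are, the intersection number $p\neq0$ of the fibers is so bounded. Up to twists and signs, the matrix is determined by $p$ and a residue modulo $p$.
\end{itemize}
At a Klein bottle the twists act by conjugation, and the first or third case applies. So there are $O(\beta_R^C)$ classes at each neck. Fix a representative of each.

The actual gluings differ from the representatives by a power of the fiber twist on each boundary torus of a Seifert piece. Twisting along a vertical annulus transfers a twist from one boundary torus of the piece to another. Hence only the sum $n_P$ of the exponents on each piece $P$ affects $N$, as in \cite[Lemma 4.3]{Liu}. Changing $n_P$ by $n$ changes $e_P$ by $\pm n$, and leaves the Euler numbers of the other pieces unchanged. By Lemma \ref{parameters}(3), there are at most $2\beta_R+1$ possible values of $n_P$.

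The product of all these numbers of choices is at most $C^t$, by Lemma \ref{sum}.
\end{proof}

\section{Proofs of the main theorems}\label{S-proofs}

In this section we treat $\Sol$ manifolds and connected sums, and we construct the examples showing optimality.

\subsection{Sol manifolds}
The following lemma completes the proof of Proposition \ref{core}. It is a quantitative form of the argument with torsion polynomials in \cite{BBW}.

\begin{lemma}
A complex $X$ of size $t$ dominates at most $C^t$ $\Sol$ manifolds.
\end{lemma}

\begin{proof}
Let $N$ be a torus bundle with Anosov monodromy $A$ and characteristic polynomial $\chi$. The fibration defines coefficients in $\Lambda=\QQ[s^{\pm1}]$. By \eqref{cap}, the module $H_1(N;\Lambda)=\Lambda/(\chi)$ is a direct summand of $H_1(X;\Lambda)$. It thus embeds in the cokernel of the boundary matrix $\partial_2$ of $X$ over $\Lambda$.

Let $r\leq4t$ be the rank of $\partial_2$. Then $\chi$ divides a nonzero $r\times r$ minor $D\in\ZZ[s^{\pm1}]$. Each column of $\partial_2$ has three nonzero entries, all of the form $\pm s^j$. Hence $|D|\leq3^{r}$ on the unit circle. The Mahler measure of $\chi$, which is the spectral radius of $A$, is therefore at most $3^{4t}$. One of $\pm A$ is conjugate to a nonnegative matrix, whose entries are at most $(\operatorname{tr}A)^2$. This leaves $C^t$ bundles.

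Any other $\Sol$ manifold is the union of two twisted interval bundles over the Klein bottle. Write the gluing matrix as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in eigenbases of the two deck involutions. The manifold is doubly covered by a torus bundle of trace $\pm2(ad+bc)$, and this bundle is dominated by a complex of size $2t$. Since $ad-bc=\pm1$ and $|ad+bc|>1$, all four entries are nonzero and bounded by the absolute value of the trace. Again there are at most $C^t$ possibilities.
\end{proof}

\subsection{Connected sums}

\begin{proposition}\label{sums}
For a complex $X$ of size $t$, there are at most $C^t$ lists of families, each of length at most $t$, with the following property. If $X$ dominates a connected sum $N_1\#\cdots\#N_k$ of aspherical manifolds, then after reordering, the $N_i$ belong to the successive families of one of the lists.
\end{proposition}

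\begin{proof}
Let $G=G_1*\cdots*G_k$, with $G_i=\pi_1N_i$. Let $K$ be the complex with vertex set $G$ whose simplices are the finite subsets of cosets $P=gG_i$. It is a tree-like union of full simplices, so it is contractible, and $G$ acts freely on it. The quotient is a wedge of spaces $K_i\simeq N_i$.

For $x\in G$, let $x_P$ be the vertex of $P$ nearest to $x$. Map the vertices of $\tilde X$ equivariantly to $G$. Extend this to an equivariant chain map by
$$[x_0,\dots,x_j]\longmapsto\sum_P\,[(x_0)_P,\dots,(x_j)_P]\qquad(j\geq1),$$
where terms with a repeated vertex are zero. Since $K$ is contractible, this induces the map $H_3(X)\to H_3(G)=\bigoplus H_3(N_i)$ given by $f$. So the image of $z$ has a nonzero class in every $K_i$.

Call a triangle or tetrahedron \emph{essential} if its vertices have distinct projections to some coset. That coset is then unique. The essential faces of an inessential tetrahedron occur in pairs, with the same projection and opposite boundary orientations. Record which simplices of $X$ are essential, and record these pairs. This takes $O(t)$ bits.

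From this record, form a space $X'$ out of the essential tetrahedra. Glue two faces if they are the same triangle of $X$, or are connected by a chain of pairs. No face is glued to itself by a nontrivial symmetry, because $G$ acts freely on $K$. Projection maps each component of $X'$ to one $K_i$.

The restriction of $z$ to the essential tetrahedra is a cycle of $X'$, since paired faces cancel. It has the same image as $z$. Hence the $N_i$ are dominated by distinct components of $X'$. There are at most $2^t$ ways to select these components, and they contain at most $t$ tetrahedra in total. Apply Proposition \ref{core} to each, after subdivision, and multiply the bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Triangulate $M$ as a complex of size $t=O(t(M))$. A target without exceptional summands is the connected sum of some aspherical manifolds and at most $6t$ copies of $S^1\times S^2$. Pinching off the latter, we see that $M$ dominates the sum of the aspherical ones. Proposition \ref{sums} gives at most $C^t$ lists of families. Each family has at most one member that is not exceptional, and there are at most $2^t$ ways to orient the summands.
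\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix hyperbolic knots $K_0,K_1,K_2$ with pairwise non-homeomorphic exteriors. Take $k$ copies of the product of a pair of pants with a circle. Glue them in a row by a fixed map exchanging fiber and section. Cap both ends of the row with the exterior of $K_2$. One boundary torus remains on each copy. Attach to it the exterior of $K_0\#K_1$, by a fixed map. The resulting manifold $M_k$ has $t(M_k)=O(k)$.

For $i=0,1$, pinching the other summand gives a degree one map from the exterior of $K_0\#K_1$ to that of $K_i$, which is a homeomorphism on the boundary. So for every $\omega\in\{0,1\}^k$, the manifold $M_k$ $1$--dominates a manifold $N_\omega$ with the exterior of $K_{\omega_j}$ in the $j$th place. This manifold is irreducible and non-geometric, and the given pieces form its JSJ decomposition. That decomposition determines $\omega$ up to reversal. We obtain at least $2^{k-1}$ targets.
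\end{proof}

\section{Domination of bounded degree}\label{S-degree}

In this section we deduce Corollary \ref{degree}. As in \cite{HWZ,WZ,Liu}, the exceptional summands are controlled by torsion. We use the following inequality \cite[Lemma 6.3]{Liu}: if $M$ $d$--dominates $N$, then
$$|\Tors H_1(N;\ZZ)|\leq d\cdot|H_1(M;\ZZ/d)|\cdot|\Tors H_1(M;\ZZ)|.$$
By Hadamard's inequality for the boundary matrix of $M$, the right side is at most $(2d)^{O(t(M))}$.

\begin{proof}[Proof of Corollary \ref{degree}]
Put $t=t(M)$. The image of $\pi_1M$ in $\pi_1N$ has index at most $d$. So $\pi_1N$ has rank $O(t)+\log_2d$, and by Grushko's theorem this bounds the number of prime summands. Proposition \ref{sums} leaves $C^t$ lists of families for the aspherical summands. It remains to specify the exceptional summands $E$, and the orientations.

If $E$ is aspherical with non-orientable base, let $\hat E$ be its double cover with orientable base. If $E$ is a prism manifold, let $\hat E$ be a lens space doubly covering it. In all other cases let $\hat E=E$. These covers are induced by a single homomorphism $\pi_1N\to\ZZ/2$. So they occur as distinct summands of a cover $\hat N$ of degree at most two. A cover of $M$ of degree at most two dominates $\hat N$ with degree at most $d$. Writing $n(E)=|\Tors H_1(\hat E;\ZZ)|$, we obtain
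$$\prod_En(E)\leq|\Tors H_1(\hat N;\ZZ)|\leq(2d)^{O(t)}.$$
Hence the list of the numbers $n(E)$ is described by $O(t\log2d)$ bits.

If $E$ is aspherical, $n(E)$ is the absolute value of the Euler number of $\hat E$ times the product of the orders of its singular fibers. So the Euler number of $E$ is at most $n(E)$ in absolute value. This leaves at most $2n(E)+1$ members of its family. If $E$ is spherical, the classification of spherical space forms gives $|\pi_1E|\leq120\,n(E)$. It also gives $O(m)$ such manifolds with fundamental group of any given order $m$, so there are $O(n(E)^2)$ choices. Multiplying these bounds and the number of orientations gives $(2d)^{O(t)}$.
\end{proof}

\section{Conclusion}\label{S-conclusion}

Let $D(t)$ be the largest number of targets without exceptional summands, over all sources $M$ with $t(M)\leq t$. Theorems \ref{main} and \ref{sharp} show that $\log D(t)$ is bounded above and below by positive multiples of $t$, for large $t$. We have made no attempt to optimize the constants.

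\begin{question}
Does $t^{-1}\log D(t)$ converge, and to what limit?
\end{question}

The estimates of Section \ref{S-gluings} involve only the $2$--skeleton of the source, whereas the graph $Y$ is built from its tetrahedra. This suggests the following.

\begin{question}
Let $\Pi$ be a group with a presentation of total length $\ell$. Consider the non-exceptional aspherical $3$--manifolds $N$ for which some homomorphism $\Pi\to\pi_1N$ is nonzero on third rational homology. Are there at most $C^\ell$ of them?
\end{question}

\end{document}
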